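\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\flip}{flip}
\DeclareMathOperator{\parent}{parent}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\best}{best}
\DeclareMathOperator{\comp}{comp}

\title{Enumerating Minimal Feedback Arc Sets and Node Multiway Cuts\\ with Polynomial Delay and Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
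Schwikowski and Speckenmeyer [Discrete Appl.\ Math.\ 2002] showed that the minimal feedback arc sets of a digraph can be enumerated with polynomial delay. Their algorithm stores all the solutions it has found and may therefore need exponential space. We show that linear space suffices. For a digraph with $n$ vertices and $m$ arcs, our algorithm has delay $\Oh(n^2m)$, compared with their $\Oh(nm(n+m))$. It lifts solutions from smaller digraphs and reaches all other solutions by undoing source-to-sink flips. We also enumerate the minimal dijoins of a planar digraph and the minimal node multiway cuts of an undirected graph with polynomial delay and linear space.
\end{abstract}

\section{Introduction}\label{sec:intro}
A \emph{feedback arc set} of a digraph is a set of arcs that meets every directed cycle. The inclusion-minimal feedback arc sets are the complements of the maximal acyclic arc sets. They describe all irredundant ways of repairing an inconsistent collection of precedence constraints or pairwise comparisons. There may be exponentially many of them, so an algorithm that lists them is judged by its \emph{delay}~\cite{JYP88}. This is the longest time spent before the first output, between two outputs, or after the last output.

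Schwikowski and Speckenmeyer~\cite{SS02} gave an algorithm with delay $\Oh(nm(n+m))$; see also~\cite{Wasa16}. They define polynomially many successors for each solution, prove that the resulting digraph on the solutions is strongly connected, and traverse it. This scheme has become a standard tool, and it underlies the \emph{proximity search} of Conte et al.~\cite{CGMUV22}. Its drawback is memory: the traversal avoids repetitions by keeping every solution in a dictionary.

The usual remedy is the \emph{reverse search} of Avis and Fukuda~\cite{AF96}, which requires a spanning tree of the solutions in which both the parent and the children of a solution can be computed locally. Such trees have been found for several problems that were first solved with a dictionary~\cite{Cao23,CGMUV22}. To the best of our knowledge, none has been published for minimal feedback arc sets. The difficulty is that the natural successor operation loses information. It turns a vertex into a source and then adds arcs until the acyclic set is maximal again. Many arcs can be added in this way, far from the chosen vertex, and the result does not tell which arcs they were.

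\paragraph{Our results.}
Our main result removes the dictionary without increasing the delay.

\begin{theorem}\label{thm:fas}
The minimal feedback arc sets of a digraph with $n$ vertices and $m$ arcs can be enumerated with $\Oh(n^2m)$ delay and $\Oh(n+m)$ space. If a feedback vertex set of size $\tau\geq 1$ is given, then the delay is $\Oh(\tau nm)$.
\end{theorem}

We insert the vertices of a feedback vertex set one at a time. Every solution of the smaller digraph has a canonical lift to the larger one. To a solution that is not a lift, we apply a \emph{flip}, which turns a source into a sink and then restores maximality. A flip changes only arcs at one vertex and can be undone when that vertex is known. A distance potential shows that repeated flips always reach a lift. By planar duality, Theorem~\ref{thm:fas} also covers the minimal dijoins of planar digraphs (Corollary~\ref{cor:dijoin}).

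Our second result concerns another problem for which the known polynomial-delay algorithm uses a dictionary. Kurita and Kobayashi~\cite{KK20} enumerate minimal \emph{edge} multiway cuts with polynomial delay and polynomial space, but their algorithm for minimal \emph{node} multiway cuts uses exponential space.

\begin{theorem}\label{thm:mwc}
The minimal node multiway cuts of a graph with $n$ vertices, $m$ edges and any number of terminals can be enumerated with $\Oh(nm^2)$ delay and $\Oh(n+m)$ space.
\end{theorem}

The technique behind Theorem~\ref{thm:mwc} is not new. We apply the layer orders and greedy completions of Conte et al.~\cite{CGMV19,CGMUV22} to the regions around the terminals, and give a direct proof. Table~\ref{tab:overview} compares the results. Our arguments do not cover minimal feedback \emph{vertex} sets of general digraphs.

\begin{table}[ht]
\caption{Enumeration of inclusion-minimal solutions. The earlier result on dijoins follows from~\cite{SS02} by duality.}\label{tab:overview}
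\begin{center}\small
\begin{tabular}{l|l|l}
Solutions & Earlier delay, exponential space & Our delay, linear space\\
\hline
feedback arc sets & $\Oh(nm(n+m))$ \cite{SS02} & $\Oh(n^2m)$ (Theorem~\ref{thm:fas})\\
dijoins of planar digraphs & $\Oh(m^3)$ & $\Oh(m^3)$ (Corollary~\ref{cor:dijoin})\\
node multiway cuts & polynomial \cite{KK20} & $\Oh(nm^2)$ (Theorem~\ref{thm:mwc})
\end{tabular}
\end{center}
\end{table}

\paragraph{Related work.}
Polynomial delay with polynomial space is known for minimal feedback vertex sets of tournaments~\cite{GM13} and of undirected graphs~\cite{Cao23,CGMUV22}. If every arc has its reverse in the digraph, then the maximal acyclic arc sets are the acyclic orientations of a graph, whose enumeration was studied by Barbosa and Szwarcfiter~\cite{BS99}. Counting minimal feedback arc sets is $\#\mathsf{P}$-complete~\cite{SS02,Perrot19}.

Building maximal solutions along a chain of growing subinstances goes back to Tsukiyama et al.~\cite{TIAS77} and to Lawler, Lenstra, and Rinnooy Kan~\cite{LLR80}. Source-to-sink flips of acyclic orientations are classical; see Pretzel~\cite{Pretzel86}. Moving a cut from the incoming to the outgoing arcs of a vertex is also the basic step of circuit retiming~\cite{LS91}. Perrot and Pham~\cite{PP15} use a related operation on cuts to give an acyclic arc set of an Eulerian digraph a prescribed root. We combine flips with lifts to obtain a locally computable spanning tree for arbitrary digraphs.

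\paragraph{Graph notation.}
Paths and cycles in digraphs are directed and simple. The arc $xy$ has \emph{tail} $x$ and \emph{head} $y$. We identify an arc set with the spanning subdigraph that it forms. A \emph{feedback vertex set} is a set of vertices meeting every cycle. Isolated vertices are irrelevant and can be discarded, so we assume that $n\leq 2m$. A loop belongs to every feedback arc set, and a minimal feedback arc set contains all or none of a class of parallel arcs. We may therefore exclude loops and parallel arcs; pairs of opposite arcs are allowed. We use the word RAM with words of $\Theta(\log(n+m))$ bits. Space is measured in words and does not include the write-only output.

\paragraph{Organization of the paper.}
Section~\ref{sec:search} states the form of reverse search that we need. Section~\ref{sec:flips} introduces lifts and flips, and Section~\ref{sec:fas} proves Theorem~\ref{thm:fas}. Section~\ref{sec:mwc} treats node multiway cuts. Section~\ref{sec:concl} lists open questions.

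\section{Reverse Search in Linear Space}\label{sec:search}
Consider a rooted tree whose nodes are the solutions of an instance, each represented by $\Oh(n+m)$ words. Suppose that every node other than the root has a \emph{label} of $\Oh(1)$ words, that the labels are linearly ordered, and that siblings have distinct labels. The next lemma combines reverse search~\cite{AF96} with the alternating output rule of Uno~\cite{Uno03}.

\begin{lemma}\label{lem:search}
Suppose that each of the following tasks takes $\Oh(\Delta)$ time and $\Oh(n+m)$ space, where $\Delta=\Omega(n+m)$:
\begin{itemize}
\item[(i)] compute the root;
\item[(ii)] given a node, compute its parent and its label, or report that it is the root;
\item[(iii)] given a node and a label $\lambda$ (or $\lambda=-\infty$), compute the child with the least label greater than $\lambda$, or report that there is none.
\end{itemize}
Then the nodes can be enumerated with $\Oh(\Delta)$ delay and $\Oh(n+m)$ space.
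\end{lemma}

\begin{proof}
A depth-first traversal is a sequence of events, each of which enters or leaves a node. After entering a node, we enter its first child, or leave the node if it has no child. After leaving a node other than the root, we enter its next sibling, or leave its parent if there is no next sibling. Thus the next event is found by at most one call each of (ii) and (iii). We store only the current node, the type of the event and the parity of the depth.

We output a node of even depth on entering it and a node of odd depth on leaving it. Every node is output once. Consider an event without output, that is, entering at odd depth or leaving at even depth. The next event, if there is one, enters at even depth or leaves at odd depth, and so it has an output. The bound on the delay follows.
\end{proof}

\section{Lifts and Flips of Maximal Acyclic Arc Sets}\label{sec:flips}
We work with maximal acyclic arc sets and take complements on output. For an arc set $D$ and an arc $xy\notin D$, a \emph{return path} of $xy$ in $D$ is a path from $y$ to $x$ in $D$. The following observation is immediate.

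\begin{observation}\label{obs:max}
An acyclic arc set $D$ of a digraph is maximal if and only if every arc outside $D$ has a return path in $D$. In particular, a maximal acyclic arc set contains every arc that lies on no cycle.
\end{observation}

Let $\{v_1,\ldots,v_\tau\}$ be a feedback vertex set of the input digraph $G$; one can always take all the vertices. For $0\leq i\leq\tau$, let $G_i=G-\{v_{i+1},\ldots,v_\tau\}$, let $E_i$ be its arc set, and let $\M_i$ be the family of its maximal acyclic arc sets. Then $\M_0=\{E_0\}$, and our aim is to list $\M_\tau$.

For the rest of this section, fix $i\geq 1$. Let $C_i$ be the vertex set of the strong component of $G_i$ that contains $v_i$. For $s\in C_i$, let $\inn_i(s)$ and $\out_i(s)$ be the sets of arcs of $G[C_i]$ that enter and leave $s$, respectively. Every cycle of $G_i$ through $s$ lies in $G[C_i]$, and so it uses exactly one arc of each of these two sets. All other arcs of $G_i$ incident with $s$ lie on no cycle of $G_i$ and belong to every member of $\M_i$.

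For $D\in\M_{i-1}$, let $D^+$ consist of $D$ and all the arcs of $G_i$ with tail $v_i$. The \emph{lift} of $D$ is
\[
L_i(D)=D^+\cup\{xv_i\in E_i\mid x\text{ is not reachable from }v_i\text{ in }D^+\}.
\]

\begin{lemma}\label{lem:lift}
The map $L_i$ is an injection from $\M_{i-1}$ to $\M_i$. A set $X\in\M_i$ is in its image if and only if $X$ contains all the arcs of $G_i$ with tail $v_i$ and $X\cap E_{i-1}\in\M_{i-1}$. In this case, $X=L_i(X\cap E_{i-1})$.
\end{lemma}

\begin{proof}
A cycle in $L_i(D)$ would pass through $v_i$. It would consist of an arc $xv_i$ and a path from $v_i$ to $x$ in $D^+$, which the definition excludes. An arc of $E_{i-1}\setminus D$ has a return path in $D$, and an omitted arc $xv_i$ has one in $D^+$. Hence $L_i(D)\in\M_i$. Since $L_i(D)\cap E_{i-1}=D$, the map is injective and the two conditions are necessary.

Suppose that $X$ satisfies both conditions, and let $D=X\cap E_{i-1}$. Then $D^+\subseteq X$. As $X$ is acyclic, $X\subseteq L_i(D)$, and equality follows from the maximality of $X$.
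\end{proof}

We call a member of $\M_i$ \emph{lifted} if it is in the image of $L_i$, and \emph{new} otherwise. An \emph{$i$-source} of $D\in\M_i$ is a vertex $s\in C_i$ with $\inn_i(s)\cap D=\emptyset$. Every $D\in\M_i$ has an $i$-source, because its restriction to $C_i$ is acyclic.

\begin{lemma}\label{lem:source}
Let $s$ be an $i$-source of $D\in\M_i$.
\begin{itemize}
\item[(i)] If $xy\in E_i\setminus D$ and $y\neq s$, then no return path of $xy$ in $D$ contains $s$.
\item[(ii)] The set $D$ contains all the arcs of $G_i$ with tail $s$.
\item[(iii)] If $s=v_i$, then $D$ is lifted.
\end{itemize}
\end{lemma}

\begin{proof}
A return path of $xy$ forms a cycle together with $xy$. If this cycle contains $s$, then its arc entering $s$ is in $\inn_i(s)$ and hence is outside $D$. That arc must be $xy$, so $y=s$. This proves (i). An arc $sy\in E_i\setminus D$ would have $y\neq s$ and a return path ending in $s$, so (ii) follows from (i).

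If $s=v_i$, then by (i) every arc of $E_{i-1}\setminus D$ has a return path in $D\cap E_{i-1}$. Thus $D\cap E_{i-1}\in\M_{i-1}$, and (iii) follows from (ii) and Lemma~\ref{lem:lift}.
\end{proof}

For an $i$-source $s$ of $D\in\M_i$, let $D^\circ=(D\setminus\out_i(s))\cup\inn_i(s)$ and define
\[
\flip_i(D,s)=D^\circ\cup\{sy\in\out_i(s)\mid s\text{ is not reachable from }y\text{ in }D^\circ\}.
\]
The next lemma shows that no arc away from $s$ is needed to restore maximality. This is what makes a flip reversible.

\begin{lemma}\label{lem:flip}
Let $s$ be an $i$-source of $D\in\M_i$ and let $D'=\flip_i(D,s)$. Then $D'\in\M_i$ and
\begin{equation}\label{eq:undo}
D=(D'\setminus\inn_i(s))\cup\out_i(s).
\end{equation}
\end{lemma}

\begin{proof}
The sets $D$ and $D'$ agree on the arcs that are not incident with $s$. A cycle in $D'$ would therefore consist of an arc $sy\in\out_i(s)$ and a path from $y$ to $s$ in $D^\circ$. The definition excludes this, so $D'$ is acyclic.

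Let $xy\in E_i\setminus D'$. If $xy\in\out_i(s)$, then it has a return path in $D^\circ$. Otherwise, $xy$ is not incident with $s$, since all other arcs at $s$ belong to $D^\circ$. Then $xy\notin D$. By Lemma~\ref{lem:source}(i), its return paths in $D$ avoid $s$, and so they lie in $D'$. Hence $D'$ is maximal.

Finally, $D$ and $D'$ agree outside $\inn_i(s)\cup\out_i(s)$. The set $D$ is disjoint from $\inn_i(s)$ and contains $\out_i(s)$ by Lemma~\ref{lem:source}(ii). This gives~\eqref{eq:undo}.
\end{proof}

To measure progress, let $D\in\M_i$. Give the arcs of $D$ length $0$ and all other arcs length $1$. For $y\in C_i$, let $d_D(y)$ be the distance from $v_i$ to $y$ in $G[C_i]$. It is finite because $G[C_i]$ is strongly connected. Put
\[
\Phi_i(D)=\sum_{y\in C_i}d_D(y).
\]

\begin{lemma}\label{lem:potential}
If $s\neq v_i$ is an $i$-source of $D\in\M_i$, then $\Phi_i(\flip_i(D,s))<\Phi_i(D)$.
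\end{lemma}

\begin{proof}
The flip lowers the length of every arc of $\inn_i(s)$ by exactly one. It raises the length of every arc of $\out_i(s)$ by at most one and changes no other length. A path in $G[C_i]$ that starts at $v_i\neq s$ has to enter $s$ before it can leave $s$. Thus no such path becomes longer, and every such path ending in $s$ becomes shorter. So no distance from $v_i$ increases, and the distance to $s$ decreases.
\end{proof}

\section{Enumeration of Minimal Feedback Arc Sets}\label{sec:fas}
We first arrange $\M_\tau$ in a tree. Let $\Lambda_i=L_\tau\circ\cdots\circ L_{i+1}$, where $\Lambda_\tau$ is the identity. By Lemma~\ref{lem:lift}, $\Lambda_i$ is an injection from $\M_i$ to $\M_\tau$ with $\Lambda_i(X)\cap E_i=X$, and
\[
\Lambda_0(\M_0)\subseteq\Lambda_1(\M_1)\subseteq\cdots\subseteq\Lambda_\tau(\M_\tau)=\M_\tau.
\]
The \emph{level} $\ell(D)$ of $D\in\M_\tau$ is the least $i$ such that $D\in\Lambda_i(\M_i)$. For every $i\geq\ell(D)$, we have $D\cap E_i\in\M_i$ and $D=\Lambda_i(D\cap E_i)$. The only solution of level $0$ is $\Lambda_0(E_0)$, and we take it as the root.

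Let $D$ have level $i\geq 1$. Then $X=D\cap E_i$ is new. Let $s$ be the least $i$-source of $X$ in a fixed order of the vertices. By Lemma~\ref{lem:source}(iii), $s\neq v_i$. We give $D$ the label $(i,s)$ and set
\[
\parent(D)=\Lambda_i(\flip_i(X,s)).
\]
Labels are ordered lexicographically.

\begin{lemma}\label{lem:tree}
The parent function defines a tree on $\M_\tau$ rooted at $\Lambda_0(E_0)$, in which siblings have distinct labels.
\end{lemma}

\begin{proof}
Let $D$ have label $(i,s)$ and parent $P$. Then $\ell(P)\leq i$. If $\ell(P)=i$, then $\Phi_i(P\cap E_i)<\Phi_i(D\cap E_i)$ by Lemma~\ref{lem:potential}. Hence every sequence of parents reaches level $0$. By~\eqref{eq:undo},
\[
D=\Lambda_i\big(((P\cap E_i)\setminus\inn_i(s))\cup\out_i(s)\big),
\]
so $D$ is determined by its parent and its label.
\end{proof}

Lemmas~\ref{lem:search} and~\ref{lem:tree} already give polynomial delay and linear space, since we can try all $\Oh(\tau n)$ labels. To obtain the claimed delay, we test all the labels of one level together.

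Let $Y$ be an acyclic arc set of a digraph $H$. A vertex $s$ is \emph{avoidable for $Y$ in $H$} if every arc of $H$ that is outside $Y$ and is not incident with $s$ has a return path in $Y$ that avoids $s$.

\begin{lemma}\label{lem:test}
Let $Y\in\M_i$ and $s\in C_i\setminus\{v_i\}$, and put $X=(Y\setminus\inn_i(s))\cup\out_i(s)$. Then $X\in\M_i$ and $\flip_i(X,s)=Y$ if and only if
\begin{itemize}
\item[(a)] $\inn_i(s)\subseteq Y$,
\item[(b)] $s$ is avoidable for $Y$ in $G_i$, and
\item[(c)] the tail of every arc of $\inn_i(s)$ is reachable from $s$ in $X$.
\end{itemize}
If these conditions hold, then $X$ is lifted if and only if
\begin{itemize}
\item[(a$'$)] $X$ contains all the arcs of $G_i$ with tail $v_i$,
\item[(b$'$)] $s$ is avoidable for $Y\cap E_{i-1}$ in $G_{i-1}$, and
\item[(c$'$)] the tail of every arc of $\inn_i(s)\cap E_{i-1}$ is reachable from $s$ in $X\cap E_{i-1}$.
\end{itemize}
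\end{lemma}

\begin{proof}
The set $X$ has no cycle through $s$ and agrees with $Y$ away from $s$, so it is acyclic. The arcs of $E_i\setminus X$ are of two kinds: the arcs of $\inn_i(s)$, and the arcs of $E_i\setminus Y$ that are not incident with $s$.

Suppose that $X\in\M_i$ and $\flip_i(X,s)=Y$. The definition of a flip gives (a), and the maximality of $X$ gives (c). Since $s$ is an $i$-source of $X$, the return paths of the arcs of the second kind avoid $s$ by Lemma~\ref{lem:source}(i). They lie in $Y$, which gives (b).

Conversely, (c) and (b) provide return paths in $X$ for the arcs of the two kinds, so $X\in\M_i$. By (a), $X^\circ=Y\setminus\out_i(s)$. If $sy\in Y\cap\out_i(s)$, then $s$ is not reachable from $y$ in $X^\circ$, because $Y$ is acyclic. Hence $Y\subseteq\flip_i(X,s)$. Equality follows from Lemma~\ref{lem:flip} and the maximality of $Y$.

Now assume (a)--(c). By Lemma~\ref{lem:lift}, it remains to show that $X\cap E_{i-1}$ is maximal in $G_{i-1}$ if and only if (b$'$) and (c$'$) hold. Condition (c$'$) says that the arcs of the first kind in $E_{i-1}$ have return paths in $X\cap E_{i-1}$. For an arc of the second kind, every return path in $X$ avoids $s$. Its return paths in $X\cap E_{i-1}$ are therefore exactly its return paths in $Y\cap E_{i-1}$ that avoid $s$. Condition (b$'$) says that such a path exists for each arc of the second kind in $E_{i-1}$.
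\end{proof}

We find the avoidable vertices with dominator trees. For a start vertex $y$ and a vertex $x$ reachable from $y$, a vertex \emph{dominates} $x$ if it lies on every path from $y$ to $x$.

\begin{proposition}[Alstrup et al.~\cite{AHLT99}]\label{prop:dom}
Given a digraph and a vertex $y$, one can compute in linear time and space a tree rooted at $y$ on the vertices reachable from $y$, such that the vertices dominating $x$ are exactly those on the tree path from $y$ to $x$.
\end{proposition}

\begin{lemma}\label{lem:avoid}
For a subdigraph $H$ of $G$ and an acyclic arc set $Y$ of $H$, all the vertices avoidable for $Y$ in $H$ can be found in $\Oh(nm)$ time and $\Oh(n+m)$ space.
\end{lemma}

\begin{proof}
For each vertex $y$ in turn, compute the dominator tree of $Y$ rooted at $y$ and consider the arcs $xy$ of $H$ outside $Y$. If $x$ is not reachable from $y$, mark all vertices other than $x$ and $y$. Otherwise, mark the inner vertices of the tree path from $y$ to $x$. At the end, the unmarked vertices are exactly the avoidable ones. We compute at most $n$ trees, keep one at a time, and spend $\Oh(n)$ further time per arc.
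\end{proof}

\begin{algorithm}[ht]
\caption{$\textsc{NextChild}(P,\lambda)$}\label{alg:child}
\For{$i=\max\{1,\ell(P)\},\ldots,\tau$}{
  $Y:=P\cap E_i$\;
  compute $C_i$ and the vertices avoidable for $Y$ in $G_i$ and for $Y\cap E_{i-1}$ in $G_{i-1}$\;
  \ForEach{$s\in C_i\setminus\{v_i\}$ with $(i,s)>\lambda$, in increasing order}{
    $X:=(Y\setminus\inn_i(s))\cup\out_i(s)$\;
    \If{\textup{(a)--(c)} hold, one of \textup{(a$'$)--(c$'$)} fails, and $s$ is the least $i$-source of $X$}{
      \Return{$\Lambda_i(X)$}
    }
  }
}
\Return{\textup{``none''}}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:fas}]
We apply Lemma~\ref{lem:search} with $\Delta=\tau nm$ to the tree of Lemma~\ref{lem:tree}. A lift or a flip takes $\Oh(m)$ time. Hence each map $\Lambda_i$ can be evaluated, and the root computed, in $\Oh(\tau m)$ time.

To find the level of $D$, we consider $i=\tau,\tau-1,\ldots,1$ until $D\cap E_i$ is new; if this never happens, then $D$ is the root. By Lemma~\ref{lem:lift} and Observation~\ref{obs:max}, each test needs one graph search from every vertex. The level, the label and the parent of $D$ are thus found in $\Oh(\tau nm)$ time.

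Algorithm~\ref{alg:child} finds the next child of $P$. Indeed, by the definition of the parent and by~\eqref{eq:undo}, $P$ has a child with label $(i,s)$ if and only if $i\geq\ell(P)$ and the set $X$ in the algorithm is a new member of $\M_i$ with least $i$-source $s$ and with $\flip_i(X,s)=P\cap E_i$. That child is $\Lambda_i(X)$. By Lemma~\ref{lem:test}, these are exactly the conditions tested.

For each $i$, the two sets of avoidable vertices take $\Oh(nm)$ time by Lemma~\ref{lem:avoid}. Each vertex $s$ then takes $\Oh(m)$ time. So the algorithm runs in $\Oh(\tau nm)$ time. All these procedures keep only a constant number of vertex arrays and arc arrays, and hence use $\Oh(n+m)$ space. For each $D\in\M_\tau$ we output $E(G)\setminus D$. Taking $\tau=n$ gives the bound $\Oh(n^2m)$.
\end{proof}

A \emph{dicut} of a connected digraph is the set of arcs leaving a nonempty proper vertex subset that no arc enters. A \emph{dijoin} is an arc set that meets every dicut.

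\begin{corollary}\label{cor:dijoin}
The minimal dijoins of a connected planar digraph with $m$ arcs can be enumerated with $\Oh(m^3)$ delay and $\Oh(m)$ space.
\end{corollary}

\begin{proof}
Fix a plane embedding. The inclusion-minimal dicuts correspond to the directed cycles of the dual digraph, so the dijoins correspond to the feedback arc sets of the dual. The dual has $m$ arcs and at most $m+1$ vertices. Apply Theorem~\ref{thm:fas}.
\end{proof}

\section{Enumeration of Minimal Node Multiway Cuts}\label{sec:mwc}
Let $G$ be an undirected graph with ordered vertices, and let $T$ be a set of terminals. A \emph{node multiway cut} is a set $M\subseteq V(G)\setminus T$ such that no component of $G-M$ contains two terminals. We assume that $T$ is independent, since otherwise there is no solution.

Call a set $X\supseteq T$ \emph{feasible} if every component of $G[X]$ contains exactly one terminal. A vertex $v\notin X$ is \emph{addable} to $X$ if it has neighbors in exactly one of these components. If $X\subseteq X'$ are feasible, then each component of $G[X']$ contains exactly one component of $G[X]$. Consequently, every vertex of $X'\setminus X$ with a neighbor in $X$ is addable to $X$. In particular, a feasible set is maximal exactly when no vertex is addable to it. We write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$.

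\begin{observation}\label{obs:regions}
The map $U\mapsto N(U)$ is a bijection from the maximal feasible sets to the minimal node multiway cuts.
\end{observation}

\begin{proof}
For a node multiway cut $M$, let $U(M)$ be the union of the components of $G-M$ that contain terminals. The cut is minimal if and only if each of its vertices has neighbors in at least two of these components. In that case, $M=N(U(M))$ and $U(M)$ is maximal. Conversely, let $U$ be a maximal feasible set. Then $N(U)$ is a node multiway cut with $U(N(U))=U$. None of its vertices is addable to $U$, so it is minimal.
\end{proof}

Following~\cite{CGMV19,CGMUV22}, we order vertices by layers. For a feasible set $X$ and $v\in X\cup N(X)$, let $\key_X(v)=(d,v)$, where $d$ is the distance from $T$ to $v$ in $G[X\cup\{v\}]$. Keys are compared lexicographically. They cannot increase when $X$ is enlarged. Let $\best(X)$ be the addable vertex with the least key, if there is one. Let $\comp(X)$ be the maximal feasible set obtained by repeatedly adding the best vertex. Each step takes $\Oh(m)$ time.

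For a maximal feasible set $U$, list $U\setminus T$ as $u_1,\ldots,u_p$ by increasing $\key_U$, and put $U_j=T\cup\{u_1,\ldots,u_j\}$. The set $U_j$ contains every shortest path of $G[U]$ from $T$ to any of its vertices. So $U_j$ is feasible, $u_j$ is addable to $U_{j-1}$, and $\key_{U_{j-1}}(u_j)=\key_U(u_j)$.

Call $j$ \emph{bad} if $\best(U_{j-1})\neq u_j$. If $U$ has no bad index, then $U=\comp(T)$. Otherwise, let $j$ be its last bad index, so that $U=\comp(U_j)$. We set $\parent(U)=\comp(U_{j-1})$. The label of $U$ is $(u_j,t)$, where $t$ is the terminal in the component of $u_j$ in $G[U]$.

\begin{lemma}\label{lem:mwc-tree}
The parent function defines a tree on the maximal feasible sets, rooted at $\comp(T)$.
\end{lemma}

\begin{proof}
Let $j$ be the last bad index of $U$, let $P$ be its parent, and let $a=\best(U_{j-1})$. The set $P$ contains the distinct vertices $u_1,\ldots,u_{j-1},a$. We have $\key_P(u_h)\leq\key_U(u_h)$ for $h<j$, and
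\[
\key_P(a)\leq\key_{U_{j-1}}(a)<\key_U(u_j).
\]
Thus the sorted list of keys of $P\setminus T$ is lexicographically smaller than that of $U\setminus T$. Every sequence of parents therefore ends at a set without a bad index, and this set is $\comp(T)$.
\end{proof}

\begin{lemma}\label{lem:mwc-child}
A maximal feasible set $U$ other than the root can be computed from its parent $P$ and its label $(w,t)$ in $\Oh(nm)$ time and $\Oh(n+m)$ space.
\end{lemma}

\begin{proof}
Let $w=u_j$, and let $P_t$ be the vertex set of the component of $t$ in $G[P]$. Delete from $P\cup\{w\}$ all neighbors of $w$ that lie in $P\setminus P_t$. In the graph induced by the remaining vertices, let $W$ be the union of the components that contain terminals.

The vertex $w$ has a neighbor in $U_{j-1}$. All such neighbors lie in the component of $t$ in $G[U_{j-1}]$, and hence in $P_t$. So no vertex of $U_j$ is deleted. After the deletion, all neighbors of $w$ lie in $P_t$, and therefore no component contains two terminals. It follows that $W$ is feasible and $U_j\subseteq W$.

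Let $\kappa=\key_U(w)$. Every vertex $y$ addable to $U_j$ satisfies $\key_{U_j}(y)>\kappa$. Indeed, if $j=p$, then no vertex is addable, and if $j<p$, then $\best(U_j)=u_{j+1}$.

We claim that $\key_W(y)>\kappa$ for every $y\in W\setminus U_j$. Otherwise, choose a counterexample $y$ with the least key. The other vertices of a shortest path from $T$ to $y$ in $G[W]$ have smaller keys, so they lie in $U_j$. Then $y$ is addable to $U_j$ and $\key_{U_j}(y)=\key_W(y)\leq\kappa$, a contradiction.

On the other hand, $\key_W(v)\leq\key_U(v)\leq\kappa$ for every $v\in U_j$. By the claim, a shortest path from $T$ to $w$ in $G[W]$ lies in $U_j$, and so $\key_W(w)=\kappa$. We obtain
\[
U_j=\{v\in W\mid\key_W(v)\leq\key_W(w)\}.
\]
Thus $U_j$ can be computed from $P$, $w$ and $t$ in $\Oh(m)$ time, and $U=\comp(U_j)$ takes $\Oh(nm)$ further time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mwc}]
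We apply Lemma~\ref{lem:search} to the tree of Lemma~\ref{lem:mwc-tree}. Siblings have distinct labels by Lemma~\ref{lem:mwc-child}. The root, and the parent and label of a given set, can be computed from their definitions in $\Oh(nm)$ time.

If a child of $P$ has label $(w,t)$, then $w$ has a neighbor in $P_t$. At most $2m$ pairs have this property. To find the next child, we try these pairs in lexicographic order and run the construction of Lemma~\ref{lem:mwc-child}. We discard a pair if $W$ is not a feasible set containing $w$. Otherwise, we accept the resulting set exactly when its parent is $P$ and its label is $(w,t)$. This takes $\Oh(nm^2)$ time in total and $\Oh(n+m)$ space. By Observation~\ref{obs:regions}, outputting $N(U)$ for every node $U$ lists each minimal node multiway cut once.
\end{proof}

\section{Conclusion}\label{sec:concl}
We have shown that minimal feedback arc sets and minimal node multiway cuts can be listed with polynomial delay while storing only a constant number of solutions at a time.

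The main question that we leave open is whether polynomial delay and polynomial space can be achieved together for minimal feedback vertex sets of digraphs. Lemma~\ref{lem:potential} uses the fact that a flip can restore all the arcs entering one vertex while leaving the other arcs at their tails untouched. Deleting a vertex cuts all its outgoing arcs at once, so the argument does not carry over. It would also be interesting to extend Corollary~\ref{cor:dijoin} to nonplanar digraphs, and to remove the factor $\tau$ from the delay in Theorem~\ref{thm:fas}.

\end{document}
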